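\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Measurable rigidity of inverse SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the isomorphism problem for inverse SRB measures, which give the distribution of preimages near a hyperbolic repellor of a non-invertible, non-expanding smooth map. These measures have constant Jacobian and Bernoulli natural extension, so one might expect degree and entropy to classify them. We prove instead that for typical repellors, in all dimensions and with no conformality or bunching assumption, every measure-theoretic isomorphism agrees almost everywhere with a H\"older continuous topological conjugacy. The hypotheses hold for almost every small random perturbation of any map in an open and dense set. The main ingredient is an automatic continuity theorem for coverings of compact metric spaces, which uses neither smoothness nor invariant foliations. It follows that the abstract measure-preserving system determines the topology of the repellor and the stable Jacobians of all its periodic orbits. Anosov and non-Anosov examples are given.
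\end{abstract}

\section{Introduction}\label{sec1}

A mixing hyperbolic attractor of a diffeomorphism, taken with its SRB measure, is isomorphic to a Bernoulli shift (\cite{Bo}). By Ornstein's theorem (\cite{Or}) its isomorphism class is therefore determined by the entropy. It carries no information about the shape of the attractor or about its periodic orbits.

For a non-invertible map $f$ with a hyperbolic repellor $\Lambda$, Mihailescu (\cite{Mi1}) introduced the \textbf{inverse SRB measure} $\mu^-$, which describes the distribution of the preimages of Lebesgue typical points near $\Lambda$. If $f$ is $d$-to-1 on $\Lambda$, then $\mu^-$ has constant Jacobian $d$ and its natural extension is Bernoulli. It is proved in \cite{Mi1} that, when there are stable directions, $(\Lambda,f,\mu^-)$ is nevertheless not a one-sided Bernoulli shift. This leaves the \textbf{isomorphism problem}: when are two inverse SRB measures isomorphic?

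A non-constant Jacobian is a strong invariant of an endomorphism, and it is the source of the results of Parry and Walters (\cite{PW}) and of Bruin and Hawkins (\cite{BH}). For constant Jacobian the known isomorphism theorems point to flexibility. Hoffman and Rudolph (\cite{HR}) developed an Ornstein theory for uniformly $d$-to-1 maps of entropy $\log d$. It shows that rational maps (\cite{HH}) and expanding toral maps (\cite{Mi3}), with their measures of maximal entropy, are classified by their degree. In the non-expanding case the entropy exceeds $\log d$ and that theory does not apply. There the results of \cite{Mi1}, \cite{Mi2} and \cite{Le} exclude certain models and certain generators, but do not decide when two systems are isomorphic. Rigidity theorems for Anosov endomorphisms, such as those of Gu and Shi (\cite{GS}), start from a conjugacy which is already continuous, or from periodic data.

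In this paper we show that inverse SRB measures are typically \textbf{measurably rigid}: every isomorphism between two of them is a homeomorphism, after a change on a null set.

The reason is that the unstable space at a point depends on the prehistory. For a typical map no tangent vector is unstable for all prehistories, so two nearby points are driven apart along \textit{most} branches of their trees of preimages. An isomorphism sends trees to trees. Hence a rough knowledge of the isomorphism on most of the $n$-preimages of a point gives its value at that point with exponential precision. Together with Lusin's theorem this yields H\"older continuity on a set of large measure. The real difficulty is to remove the remaining small set, since Lusin's theorem comes with no rate, and since in the non-conformal case we have no useful structure on stable or unstable leaves. We do it by comparing scales. We show that a defect of continuity at one scale is inherited along a random prehistory until that prehistory meets a defect at a much coarser scale. As defects occupy little measure in total, those at the finer scale must be much rarer than those at the coarser one. So their frequencies are summable, and then a defect would be inherited forever, which is impossible.

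The \textbf{results} of the paper come in the following order.

We first isolate two properties of a repellor. Property (R) says that random prehistories repel each other, and property (E) says that the preimages of every point equidistribute exponentially fast. Propositions \ref{repel}, \ref{dense} and \ref{random} show that both hold for almost every small random perturbation of any map in an open and dense set. Theorem \ref{auto} is the \textbf{automatic continuity theorem}: a measurable map from a covering with (E) to a covering with (R), which sends preimage sets bijectively to preimage sets, is H\"older continuous. From it we obtain the main result, Theorem \ref{main}.

In Section \ref{sec3} we deduce that measure-theoretic, Borel and topological conjugacy are the same relation on typical repellors (Theorem \ref{class}). We end with examples, among them two Anosov endomorphisms of equal degree which are not isomorphic although their natural extensions are. We do not claim that the rigid maps form an open set, and the theorem says nothing about maps whose unstable spaces do not depend on the prehistory, such as linear ones.

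Several ideas are borrowed. Matchings of preimage trees are the basic tool of \cite{HR}. Playing Lusin's theorem against the divergence of orbits goes back to Ratner (\cite{Ra}). Property (R) is a form of the backward expansion on average studied by Andersson, Carrasco and Saghin (\cite{ACS}) and by Janeiro and Saghin (\cite{JS}), following Dolgopyat and Krikorian (\cite{DK}); we use it through a drift function, as in Eskin and Margulis (\cite{EM}). Proposition \ref{dense} is in the spirit of Przytycki (\cite{Pr}), and the idea of perturbing many inverse branches independently is taken from Tsujii (\cite{Ts}).

\section{Main results.}\label{sec2}

Our \textbf{setting} is a $\mathcal C^r$ map $f:M\to M$, where $r\ge 2$ is an integer and $M$ is a closed Riemannian manifold, isometrically embedded in some $\mathbb R^\ell$. In any metric space we write $|x-y|$ for the distance. For a function $\varphi$, we denote by $\|\varphi\|$ the sum of its supremum norm and its Lipschitz constant.

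\begin{defn}\label{repellor}
A compact connected set $\Lambda=f(\Lambda)$ is a \textbf{repellor} of degree $d$ if $f$ is topologically transitive and uniformly hyperbolic on $\Lambda$, and if $\Lambda$ has an open neighbourhood $U$ with the following properties: $f$ has no critical points in $\bar U$; each point of $\bar U$ has exactly $d$ preimages in $\bar U$, all of which lie in $U$; and $\Lambda=\bigcap_{n\ge0}f^{-n}\bar U$. We always assume that $d\ge2$ and that the stable bundle $E^s$ is non-zero.
\end{defn}

These are the connected hyperbolic repellors of \cite{Mi1} which are neither invertible nor expanding, with a convenient choice of neighbourhood. The case $\Lambda=M$ is that of Anosov endomorphisms. Preimages will always be taken in $\bar U$. A \textit{prehistory} of $x$ is a sequence $\hat x=(x_0,x_1,\ldots)$ with $x_0=x$ and $f(x_{j+1})=x_j$. The prehistories in $\Lambda$ form the natural extension $(\hat\Lambda,\hat f)$, with projection $\pi(\hat x)=x_0$. It is a Smale space, mixing because it is connected. The unstable space $E^u_{\hat x}$ depends continuously on $\hat x$.

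We recall some facts from \cite{Mi1}. Repellors contain their local stable manifolds and persist under $\mathcal C^1$ perturbations. The potential $\Phi^s=\log|\det Df|_{E^s}|$ has pressure $\log d$. Its equilibrium measure is the inverse SRB measure $\mu^-=\mu^-_f$, which has full support in $\Lambda$ and constant Jacobian $d$.

\begin{defn}\label{nonspecial}
For $x\in\Lambda$ let $V(x)$ be the intersection of the spaces $E^u_{\hat x}$ over all prehistories $\hat x$ of $x$. The repellor is \textbf{totally non-special} if $V(x)=\{0\}$ for every $x\in\Lambda$.
\end{defn}

The central argument needs much less structure than a repellor has. Call a map $f$ of a compact metric space $X$ a \textbf{Lipschitz covering} of degree $d\ge2$ if each point has exactly $d$ preimages, and if there is $L\ge d$ such that:

\ \ i) $|fx-fx'|\le L|x-x'|$ for all $x,x'$;

\ \ ii) the preimages of any $x,x'$ can be paired so that paired points are within $L|x-x'|$;

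\ \ iii) distinct preimages of a point are at least $1/L$ apart.

\noindent Distinct $n$-preimages of a point are then at least $L^{-n}$ apart. A repellor is a Lipschitz covering, and i)--iii) hold on $\bar U$ as well.

A \textbf{random prehistory} is an adapted sequence $(x_j)$ such that, given the past up to time $j$, the point $x_{j+1}$ is uniformly distributed on $f^{-1}x_j$. We write $\PP_x,\EE_x$ when $x_0=x$, and $\PP_\mu$ when $x_0$ has law $\mu$. Put
$$P\varphi(x)=\EE_x\varphi(x_1)=\frac1d\sum_{fy=x}\varphi(y).$$
By ii) we have $\|P^n\varphi\|\le L^n\|\varphi\|$. A probability measure $\mu$ is invariant with Jacobian $d$ exactly when $P^*\mu=\mu$.

\begin{defn}\label{ER}
A Lipschitz covering has \textbf{property (E)} if there are a probability measure $\mu$ and constants $C,c>0$ such that, for all Lipschitz $\varphi$,
$$\sup_x|P^n\varphi(x)-\mu(\varphi)|\le Ce^{-cn}\|\varphi\|,\qquad n\ge0 .$$
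It has \textbf{property (R)} if there are $N\ge1$, $a>0$, $\lambda\in(0,1)$ and $C>0$ such that
$$\EE_x\big[\dist(x_N,f^{-N}x')^{-a}\big]\le\lambda|x-x'|^{-a}+C,\qquad x\ne x'.$$
\end{defn}

Under (E), $\mu$ is the only probability measure with $P^*\mu=\mu$. So for a repellor it equals $\mu^-$. We show first that (R) and (E) are typical.

\begin{pro}\label{repel}
A totally non-special repellor has property (R).
\end{pro}

\begin{proof}
Let $v$ be a unit vector at $x\in\Lambda$, and let $v_n=(Df^n_{x_n})^{-1}v$ be its pull-back along a prehistory. Since $E^s$ and $E^u$ are uniformly transverse, there is $c>0$ such that if the angle of $v$ with $E^s$ is less than $c$, then $|v_n|\ge ce^{cn}$ along \textit{every} prehistory. Let $\tau$ be the first time when the angle of $v_n$ with $E^s$ is less than $c$. If $v\notin E^u_{\hat x}$, then $\tau$ is finite along $\hat x$. By hypothesis and compactness there is $N_0$ such that every $v$ has a prehistory with $\tau\le N_0$. Therefore $\PP_x(\tau>kN_0)\le(1-d^{-N_0})^k$, and $\EE_x\tau$ is uniformly bounded.

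As $\log|v_N|\ge cN-C(1+\tau)$, we can fix $N$ with $\EE_x\log|v_N|\ge1$ for all $(x,v)$. The variable $\log|v_N|$ is uniformly bounded, so $\EE_x|v_N|^{-a}\le1-a/2$ for some small $a>0$.

If $x'$ is close to $x$, the point of $f^{-N}x'$ nearest to $x_N$ lies on the same inverse branch. Its distance to $x_N$ is $(1+o(1))|v_N|\,|x-x'|$, where $v$ is the direction from $x$ to $x'$. This gives (R) for close pairs. For the other pairs we use $\dist(x_N,f^{-N}x')\ge L^{-N}|x-x'|$ and take $C$ large.
\end{proof}

\begin{pro}\label{dense}
Among maps with a repellor, the condition that $V(x)=\{0\}$ for at least one $x\in\Lambda$ is $\mathcal C^1$-open and $\mathcal C^r$-dense. A repellor which satisfies this condition and has property (E) is totally non-special.
\end{pro}

\begin{proof}
If $V(x)=\{0\}$, then finitely many of the spaces $E^u_{\hat x}$ already have trivial intersection. For a map $\mathcal C^1$-close to $f$, a point of its repellor close to $x$ has prehistories which follow these ones for a long time. Their unstable spaces are close to the original ones. This proves openness.

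For density, let $x$ be a non-periodic preimage of a periodic point of $\Lambda$. Put $k=\dim M$ and choose $n$ and distinct $n$-preimages $w^1,\ldots,w^k$ of $x$. Take $\sigma<1/(2L)$ such that no preimage of $x$ of order $1,\ldots,n$ lies in $B(x,\sigma)$. By iii) every point has at most one preimage in this ball. So there are prehistories $\hat x^i$ of $x$ with $x^i_n=w^i$ and $x^i_j\notin B(x,\sigma)$ for all $j\ge1$. For $j>n$ the point $x^i_j$ is then at distance at least $\sigma L^{-n}$ from each $w^l$. Hence small balls around the $w^l$ contain no other point of these prehistories, and no point of the finite forward orbit of $x$.

Precompose $f$ with a diffeomorphism close to the identity, supported in these balls and fixing each $w^l$. All the orbits just considered survive. By choosing the derivatives at the points $w^l$ we can move the $k$ spaces $E^u_{\hat x^l}$ independently to any nearby positions. They have positive codimension in a space of dimension $k$, so in general position their intersection is trivial.

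Finally, the set $\{x\in\Lambda: V(x)\ne\{0\}\}$ is closed and contains the preimages of each of its points. Under (E) the iterated preimages of any point are dense, so this set is either empty or all of $\Lambda$.
\end{proof}

The next lemma is the counterpart of exponential convergence to the SRB measure near an attractor, and has the same standard proof.

\begin{lem}\label{smooth}
For every repellor there is $B>0$ such that
$$\Big|\int\rho\,P^n\varphi\,d\mathrm{vol}-\mu^-(\varphi)\int\rho\,d\mathrm{vol}\Big|\le Be^{-n/B}\|\rho\|\,\|\varphi\|$$
for all $n\ge0$, all Lipschitz $\varphi$ on $\bar U$, and all Lipschitz $\rho$ on $M$ with compact support in $U$.
\end{lem}

\begin{proof}
The measure $P^{*k}(\rho\,\mathrm{vol})$ has density $d^{-k}|\det Df^k|\,\rho\circ f^k$ on the set of $k$-preimages of $U$, and these sets shrink to $\Lambda$. Fixing a large $k$ and a partition of unity, we may assume that $\rho$ is supported in a small ball $B_0$ about a point $z\in\Lambda$. Let $D\subset\Lambda$ be a local stable manifold of $z$, much larger than $B_0$. The prehistories $\omega$ of $z$ label the sequences of inverse branches $f_\omega^{-n}$ near $z$. For $x\in B_0$, the local unstable manifold of $(f^{-n}_\omega x)_n$ meets $D$ in one point $p_\omega(x)$, and the $\omega$-prehistories of $x$ and $p_\omega(x)$ approach each other exponentially fast.

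Foliate $B_0$ smoothly by discs nearly parallel to $D$. On each disc $p_\omega$ is an unstable holonomy. Since $f$ is $\mathcal C^2$, it is absolutely continuous, and its Jacobian is the usual infinite product of ratios of Jacobians along the two prehistories (see \cite{Ma}). The holonomy, its inverse and this product are H\"older in $(x,\omega)$. Let $\sigma$ be the measure on the stable sets of $\hat\Lambda$ given by leaf volume for $x_0$ and by $\PP_{x_0}$ for the prehistory. We obtain
\begin{equation}\label{hol}
\int\rho\,P^n\varphi\,d\mathrm{vol}=\int_{\pi^{-1}D}\tilde\rho\cdot\varphi\circ\pi\circ\hat f^{-n}\,d\sigma+O(e^{-cn}\|\rho\|\,\|\varphi\|),
\end{equation}
where $\tilde\rho$ is compactly supported, with H\"older norm $O(\|\rho\|)$.

With respect to $\sigma$, the map $\hat f$ has Jacobian $e^{\Phi^s}/d$ and unstable holonomies have H\"older Jacobians. Take a Markov partition of $\hat\Lambda$ (\cite{Ru}) and one stable slice in each rectangle. The union of the slices is coded by a mixing one-sided subshift of finite type $(\Sigma,S)$, where $S$ stands for $\hat f^{-1}$ followed by holonomy. The codes of points having several codes eventually enter a proper subshift. There $\Phi^s-\log d$ has negative pressure, so by bounded distortion these points form a $\sigma$-null set. Thus $\sigma$ lifts to a measure on $\Sigma$ for which $S$ has a H\"older Jacobian $e^{-\psi}$, with $\psi$ cohomologous to $\Phi^s-\log d$. In other words $\sigma$ is the eigenmeasure of the transfer operator of $\psi$, and the Gibbs measure $\bar\mu$ of $\psi$ corresponds to $\mu^-$. The Ruelle--Perron--Frobenius theorem (\cite{Bo}) gives
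$$\Big|\int h\cdot F\circ S^j\,d\sigma-\sigma(h)\bar\mu(F)\Big|\le Ce^{-cj}\|h\|_{\text{H\"older}}\sup|F|.$$
Let $h\sigma$ be the image of $\tilde\rho\sigma$ on the slices, let $j=\lfloor n/2\rfloor$, and let $F$ be the restriction to the slices of $\varphi\circ\pi\circ\hat f^{j-n}$. The last function varies by $O(e^{-cn}\|\varphi\|)$ along the unstable fibres of the rectangles, so the lemma follows from (\ref{hol}).
\end{proof}

We now define the \textbf{random perturbations}. Let $\Pi$ be the nearest point projection onto $M$. Fix a smooth compactly supported function $\chi$ on $\mathbb R^\ell$, equal to 1 on the ball of radius $\ell+1$. Let $u=(u_{k,i})$, with $k\ge1$ and $i\in\mathbb Z^\ell$, be independent random vectors having a common smooth density supported in the unit ball of $\mathbb R^\ell$. For a fixed small $\vp>0$ set
$$\psi_u(x)=\Pi\Big(x+\vp\sum_{k,i}2^{-(r+1)k}\chi(2^kx-i)\,u_{k,i}\Big),\qquad f_u=f\circ\psi_u^{-1}.$$
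Each $\psi_u$ is a diffeomorphism within $O(\vp)$ of the identity in $\mathcal C^r$. If $f$ has a repellor and $\vp$ is small, then every $f_u$ has a repellor with the same $U$ and $d$, and i)--iii) hold on $\bar U$ with a common $L$. The $f_u$-preimages of $x$ are the points $\psi_u(w)$, $w\in f^{-1}x$. We write $P_u$ for the operator of $f_u$.

\begin{pro}\label{random}
For almost every $u$, the repellor of $f_u$ has property (E).
\end{pro}

\begin{proof}
For an integer $B$, let $\Omega_B$ be the set of $u$ for which the estimate of Lemma \ref{smooth} holds with constant $B$ for all $\rho$ of mean zero. These sets are closed and cover all parameters. So we fix $B$ and consider $u\in\Omega_B$. Fix also a smooth probability density $\rho_0$ supported in $U$.

Let $m$ be large, and let $n=C_Bm$ with a large integer $C_B$ chosen below. Put
$$\sigma=L^{-10m},\qquad \xi=d^{-m/(\ell+4)},\qquad I_u(\varphi)=\int\rho_0\,P_u^n\varphi\,d\mathrm{vol},$$
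and choose $k$ so that $s=2^{-k}$ lies between $L^{-20m}/2$ and $L^{-20m}$. We refer to the $j$-preimages of $x$ as the vertices of depth $j$ of its tree. Call $x$ \textit{$\sigma$-free} for $u$ if no vertex of depth $1,\ldots,3m$ lies within $\sigma$ of $x$. In that case, by i) and iii), any two different vertices of depth at most $3m$ are at least $L^{-13m}$ apart.

\textit{Step 1. For all $x$ and $u$, at most $3m$ of the $m$-preimages of $x$ fail to be $3\sigma$-free.}

If $x_m$ fails, then some prehistory through it has $|x_{m+j}-x_m|\le3\sigma$ with $1\le j\le3m$. Then $|x_{i+j}-x_i|\le3\sigma L^m$ for $0\le i\le m$. The case $i=0$ determines $x_j$, because vertices of depth $j$ are $L^{-3m}$ apart. By iii) the other cases determine $x_{j+1},\ldots,x_{j+m}$ in turn. So each $j$ accounts for at most one $x_m$.

\textit{Step 2. Fix $x\in\bar U$ and $\varphi$ with $\|\varphi\|\le1$. The probability that $u\in\Omega_B$, that $x$ is $2\sigma$-free for $u$, and that $|P_u^{m+n}\varphi(x)-I_u(\varphi)|>2\xi$, is at most $2\exp(-d^m\xi^2/2)$.}

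Condition on all coordinates $u_{k',i}$ with $k'\ne k$. The remaining ones move $\psi_u$ by $O(s^3)$, so they move the vertices of depth at most $3m$ by less than $s^2$. We may therefore assume that $x$ is $\sigma$-free for all their values, as otherwise the event is empty. Let $y_p^*=\psi_u(w_p^*)$, $1\le p\le d^m$, be the vertices of depth $m$ when the remaining coordinates are zero. Let $i_p\in\mathbb Z^\ell$ be a point nearest to $2^kw_p^*$. Now condition further on everything except the $d^m$ vectors $u_{k,i_p}$.

Let $W$ be the union of the balls $B(y_p^*,Cs)$, where the constant $C$ is so large that $\psi_u$ always maps the support of $\chi(2^k\cdot-i_p)$ in $M$ into the $p$-th ball. A step of a prehistory which lands outside $W$ does not depend on the vectors $u_{k,i_p}$. Since $x$ is $\sigma$-free, the only vertices of depth at most $3m$ in $W$ are those of depth $m$, one in each ball. Hence the vertices of smaller depth are constant, and those of depth $m$ have the form
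$$y_p=\Pi(c_p+\vp s^{r+1}u_{k,i_p})$$
with constant $c_p$. So the $y_p$ are independent. Each has a density supported in $U$, of Lipschitz norm $e^{O(m)}$.

We may assume that some value $u'$ of the conditioned parameter lies in $\Omega_B$, and we fix it. The variables $P^n_{u'}\varphi(y_p)$ are independent and bounded by 1. If $C_B$ is large enough, their means are within $d^{-m}$ of $I_{u'}(\varphi)$. By Hoeffding's inequality their average is within $\xi+d^{-m}$ of $I_{u'}(\varphi)$, outside an event of probability $2\exp(-d^m\xi^2/2)$.

It remains to replace $u'$ by $u$. Any random prehistory lies in $W$ at a time $j>2m$ with probability at most $d^{-m}$. Indeed each of the $d^m$ balls contains at most one of the $d^{2m}$ preimages of order $2m$ of any given point. At a time $1\le j\le2m$, a prehistory started at $y_p$ is not in $W$. One started with density $\rho_0$ is in $W$ only if it starts in $f_u^j(W)$, which has probability $O(d^mL^{2m}s)\le d^{-m}$. Prehistories avoiding $W$ are common to $f_u$ and $f_{u'}$. Therefore
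$$|P_u^n\varphi(y_p)-P_{u'}^n\varphi(y_p)|\le2nd^{-m},\qquad|I_u(\varphi)-I_{u'}(\varphi)|\le2nd^{-m}.$$
Since $P_u^{m+n}\varphi(x)$ is the average of the $P_u^n\varphi(y_p)$ and $(4n+1)d^{-m}\le\xi$, Step 2 follows.

\textit{Step 3. Conclusion.}

Apply Step 2 to all $x$ in an $L^{-20m-n}$-net of $\bar U$, and to all $\varphi$ in a uniform $\xi$-net of $\{\|\varphi\|\le1\}$. The number of pairs can be taken to be $\exp O(\xi^{-\ell-1})$, while $d^m\xi^2=\xi^{-\ell-2}$. The net point nearest to a $3\sigma$-free point is $2\sigma$-free. By the Borel--Cantelli lemma, for almost every $u\in\Omega_B$ and all large $m$ we get $|P_u^{m+n}\varphi-I_u(\varphi)|\le5\xi$ at all $3\sigma$-free points, whenever $\|\varphi\|\le1$. By Step 1,
$$\sup_{\bar U}|P_u^{2m+n}\varphi-I_u(\varphi)|\le5\xi+6md^{-m}.$$
The oscillation of $P_u^j\varphi$ does not increase with $j$, so it decays exponentially. Since $\mu^-_{f_u}(P_u^j\varphi)=\mu^-_{f_u}(\varphi)$, and Lipschitz functions extend from the repellor to $\bar U$, this is (E).
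\end{proof}

\begin{defn}\label{typical}
A repellor is \textbf{typical} if it is totally non-special and has property (E).
\end{defn}

By Propositions \ref{dense} and \ref{random}, for every $f$ in a $\mathcal C^1$-open and $\mathcal C^r$-dense set and all small $\vp$, almost every $f_u$ has a typical repellor. In particular typical repellors are $\mathcal C^r$-dense.

We turn to rigidity. The next lemma says that under (R) a random prehistory cannot be followed by a companion which does not know its future choices, even if the companion may make small jumps.

\begin{lem}\label{drift}
Let $g:Y\to Y$ be a Lipschitz covering with property (R). There are $C_1\ge1$ and $\theta\in(0,1)$ with the following property. Let $(y_j)$ be a random prehistory and $(z_j)$ a sequence adapted to the same filtration, starting from given points $y_0\ne z_0$. Suppose that $|gz_{j+1}-z_j|\le\vp_j$ for constants $\vp_0\ge\vp_1\ge\ldots\ge0$. Then for all $t\ge0$ and $\delta>0$,
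$$\PP(|y_t-z_t|\le\delta)\le C_1\Big(\delta^a+\frac{\delta^a\theta^t+\vp_0^a}{|y_0-z_0|^a}+\sum_{j\le t}\vp_j^a\Big).$$
\end{lem}

\begin{proof}
Put $D_k=|y_{kN}-z_{kN}|$, $e_k=\vp_{kN}$ and $\Delta_k=\dist(y_{(k+1)N},g^{-N}z_{kN})$. By ii), $z_{(k+1)N}$ is within $NL^Ne_k$ of $g^{-N}z_{kN}$, and by i), $\Delta_k\ge L^{-N}D_k$. So for a large constant $R$, the inequality $D_k>Re_k$ implies $D_{k+1}\ge(1-NL^{2N}/R)\Delta_k>0$. Fix $R\ge2NL^{2N}$ such that $\lambda'=\lambda(1-NL^{2N}/R)^{-a}<1$.

Let $\tau$ be the first $k$ with $D_k\le Re_k$, and let $q_k=\EE[D_k^{-a};\,\tau\ge k]$. Property (R) gives $q_{k+1}\le\lambda'q_k+C'$, hence $q_k\le\lambda'^kD_0^{-a}+C''$. By Markov's inequality $\PP(\tau=k)\le(Re_k)^aq_k$.

Now let $k=\lfloor t/N\rfloor$. If $|y_t-z_t|\le\delta$, then $D_k\le L^N(\delta+Ne_k)$. If also $\tau>k$, this gives $D_k\le2L^N\delta$. The probability to be estimated is thus at most $(2L^N\delta)^aq_k+\sum_{l\le k}(Re_l)^aq_l$, which proves the lemma with $\theta=\lambda'^{1/N}$.
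\end{proof}

\begin{thm}\label{auto}
Let $f:X\to X$ and $g:Y\to Y$ be Lipschitz coverings of degree $d$. Assume that $f$ has property (E), with measure $\mu$, and that $g$ has property (R). Let $H:X\to Y$ be a Borel map which sends $f^{-1}x$ bijectively onto $g^{-1}(Hx)$ for $\mu$-almost every $x$. Then $H$ agrees $\mu$-almost everywhere with a H\"older continuous map on the support of $\mu$.
\end{thm}

\begin{proof}
Since $P^*\mu=\mu$, almost no point has an iterated preimage in a given null set. So the hypothesis on $H$ holds at every point of a Borel set $X_0$ of full measure with $f^{-1}X_0\subset X_0$. If $(x_j)$ is a random prehistory starting in $X_0$, then $y_j=Hx_j$ is a random prehistory for $g$.

\textit{Constants.} Take the same $L$ for $f$ and $g$, and let $a,C_1,\theta$ be as in Lemma \ref{drift}. Define $\alpha,\gamma,\kappa$ and choose $\delta>0$ by
$$e^{-a\alpha}=\theta,\qquad\gamma=\min(1,a\alpha/2),\qquad\kappa=\frac1{4d},\qquad C_1(3\delta)^a\le\frac\kappa8 .$$
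By (E) there is an integer $Q\ge2$ such that, for all $n\ge1$,
\begin{equation}\label{Q}
\sup|P^j\varphi-\mu(\varphi)|\le e^{-n}\quad\text{if }j\ge Qn\text{ and }\|\varphi\|\le2L^{5n}.
\end{equation}
Let $\eta>0$ be small in terms of these constants, none of which depends on $H$.

By Lusin's theorem there are a compact set $K\subset X_0$ with $\mu(K)>1-\eta$, on which $H$ is continuous, and $\delta_1>0$ such that $|Hz-Hz'|\le\delta$ for $z,z'\in K$ with $|z-z'|\le3\delta_1$. Consider the Borel set
$$G=\{x\in X_0:\ |x-z|\le\delta_1\text{ and }|Hx-Hz|\le\delta\text{ for some }z\in K\}.$$
It contains $K$, and
\begin{equation}\label{G}
|Hx-Hx'|\le3\delta\quad\text{if }x,x'\in G\text{ and }|x-x'|\le\delta_1 .
\end{equation}
Put
$$A_n(x)=\frac1n\sum_{j=n}^{2n-1}\PP_x(x_j\notin G),\qquad O_n=\{x\in X_0:A_n(x)\le\kappa\}.$$
Clearly $\mu(O_n)\ge1-\eta/\kappa$. Our goal is to show that $\mu(O_n)=1$ for large $n$. From now on the levels $n$ and $m$ are larger than a threshold which may depend on $\eta$ and $\delta_1$.

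\textit{Step 1. If $x,x'\in X_0$, $|x-x'|\le L^{-3n}$ and $A_n(x),A_n(x')\le1/3$, then $|Hx-Hx'|\le e^{-\alpha n}$.}

Use ii) to couple random prehistories of $x$ and $x'$ so that $|x_j-x'_j|\le L^{j-3n}\le\delta_1$ for $j<2n$. For some $j\in[n,2n)$, both $x_j$ and $x'_j$ lie in $G$ with probability at least $1/3$. If $Hx\ne Hx'$, then (\ref{G}) and Lemma \ref{drift}, applied to $z_j=Hx'_j$ with $\vp_j=0$, give
$$\tfrac13\le\tfrac16\big(1+\theta^n|Hx-Hx'|^{-a}\big).$$
This is the claim.

\textit{Step 2. A local approximation of $H$.}

Let $Z_n=\{x\in X:\dist(x,O_n)\ge L^{-4n}\}$. For $x\notin Z_n$ choose a point $\zeta_n(x)\in O_n$ at distance less than $L^{-4n}$ from $x$, taking it in $K$ whenever possible. The maps $H\circ\zeta_n$ are almost equivariant: if $fx'=x$, $x\notin Z_n$ and $x'\notin Z_{n'}$ with $n'\in\{n,n+1\}$, then
\begin{equation}\label{pseudo}
|gH\zeta_{n'}(x')-H\zeta_n(x)|\le Le^{-\alpha n}.
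\end{equation}
Indeed, let $w$ be the preimage of $\zeta_n(x)$ paired with $x'$. Then $|w-\zeta_{n'}(x')|\le(L+1)L^{-4n}\le L^{-3n}$. Moreover $A_n(w)\le d(\kappa+1/n)\le1/3$ and $A_n(\zeta_{n'}(x'))\le\kappa+2/n\le1/3$. Since $gHw=H\zeta_n(x)$, Step 1 gives (\ref{pseudo}).

We next estimate how often the approximation is undefined. The function $\chi_n=\min(1,L^{4n}\dist(\cdot,O_n))$ equals 1 on $Z_n$ and vanishes on $O_n$. Put
$$\varphi_n(x)=\EE_x\max_{0\le i<n}\chi_n(x_i),\qquad b_n=\mu(\varphi_n),\qquad\beta_n=b_n+e^{-\gamma n}.$$
By ii) we have $\|\varphi_n\|\le2L^{5n}$. So for every $x$ and every $j\ge Qn$, (\ref{Q}) gives
\begin{align}
\PP_x\big(x_i\in Z_n\text{ for some }i\in[j,j+n)\big)&\le\beta_n,\label{up}\\
\PP_x\big(x_i\notin O_n\text{ for some }i\in[j,j+n)\big)&\ge b_n-e^{-n}.\label{low}
\end{align}
Applying (\ref{Q}) to $\min(1,L^{4n}\dist(\cdot,K\cap O_n))$, we get in the same way
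\begin{equation}\label{inK}
\PP_x\big(x_j\notin Z_n,\ \zeta_n(x_j)\notin K\big)\le\eta+\eta/\kappa+e^{-n}\le3\eta/\kappa .
\end{equation}
Finally, let $J$ be the number of times $j\in[n,3n)$ with $x_j\notin G$. Its $\PP_\mu$-mean is at most $2n\eta$, and $nA_n(x_i)\le\EE[J\,|\,x_0,\ldots,x_i]$ for $i<n$. Doob's maximal inequality gives $b_n\le2\eta/\kappa$, hence
\begin{equation}\label{start}
\beta_n\le3\eta/\kappa .
\end{equation}

\textit{Step 3. Defects are inherited.}

Let $x\in X_0\setminus O_n$ and $t\ge3n$. Let $m(j)$, $n\le j\le t$, be levels with $Qm(j)\le j$ and $m(j+1)-m(j)\in\{0,1\}$, and assume that
\begin{equation}\label{hyp}
\PP_x\big(x_j\in Z_{m(j)}\text{ for some }j\in[n,t]\big)\le\frac\kappa8,\qquad\sum_{j=n}^t\theta^{m(j)}\le\eta .
\end{equation}
We claim that
\begin{equation}\label{persist}
\PP_x(x_t\notin G)\ge\kappa/2 .
\end{equation}

Choose $s\in[n,2n)$ with $\PP_x(x_s\notin G)>\kappa$. Let $\mathcal A$ be the event that $x_j\notin Z_{m(j)}$ for all $j\in[s,t]$, and that $\zeta_{m(j)}(x_j)\in K$ for $j=s$ and $j=t$. By (\ref{hyp}) and (\ref{inK}) its complement has probability at most $\kappa/8+6\eta/\kappa$.

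Condition on the prehistory up to time $s$, and suppose that $x_s\notin G$, $x_s\notin Z_{m(s)}$ and $\zeta_{m(s)}(x_s)\in K$. For $j\ge s$ put $z_j=H\zeta_{m(j)}(x_j)$, until the first time when $x_j\in Z_{m(j)}$. From that time on let $z_j$ be any preimage of $z_{j-1}$. This sequence is adapted, and by (\ref{pseudo}) its jumps are at most $Le^{-\alpha m(j)}$. The definition of $G$ gives $|y_s-z_s|>\delta$. On the other hand, if $\mathcal A$ occurs and $x_t\in G$, then $|y_t-z_t|\le3\delta$ by (\ref{G}). So Lemma \ref{drift} yields
$$\PP_x(x_s\notin G,\ x_t\in G)\le\frac\kappa8+\frac{6\eta}\kappa+C_1\Big((3\delta)^a+3^a\theta^n+L^a(\delta^{-a}+1)\eta\Big).$$
The right side is at most $\kappa/2$ for small $\eta$ and large $n$. This proves (\ref{persist}).

\textit{Step 4. The sequence $n^2\beta_n$ is bounded.}

Let $m=\lfloor n/Q\rfloor$, so that $Qm\le n\le2Qm$, and let $T=\lfloor\kappa m/(8\beta_m)\rfloor$. Take $m(j)=m$ in Step 3. For $t\le T$ the interval $[n,t]$ is covered by at most $T/m$ intervals of length $m$, so the first condition in (\ref{hyp}) follows from (\ref{up}). The second holds because $T\theta^m\le me^{\gamma m}\theta^m$ tends to 0. Thus (\ref{persist}) holds for all $x\in X_0\setminus O_n$ and $3n\le t\le T$.

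Consider the stationary random prehistory, and let $\tau$ be the first time when it is outside $O_n$. By the Markov property at time $\tau$,
\begin{equation}\label{flux}
\eta\ge\PP_\mu(x_T\notin G)\ge\frac\kappa2\,\PP_\mu(\tau\le T-3n).
\end{equation}
The interval $[0,T-3n]$ contains $k=\lfloor(T-3n)/((Q+1)n)\rfloor$ consecutive blocks of length $(Q+1)n$. By (\ref{start}), if $\eta$ is small then $k\ge c/\beta_m$, where $c>0$ depends only on $Q$ and $\kappa$. By (\ref{low}), whatever happens before a block, the prehistory leaves $O_n$ during that block with probability at least $p=\max(0,b_n-e^{-n})$. Hence $\PP_\mu(\tau\le T-3n)\ge1-e^{-kp}$, and (\ref{flux}) forces $kp\le4\eta/\kappa$. Therefore
$$\beta_n\le\frac{4\eta}{c\kappa}\,\beta_m+2e^{-\gamma n}\le\Big(\frac4{c\kappa}+1\Big)\eta\,\beta_m ,$$
where we used $n\ge2m$ and $\beta_m\ge e^{-\gamma m}$. For small $\eta$ the last factor in front of $\beta_m$ is at most $(2Q)^{-2}$. Then $n^2\beta_n\le m^2\beta_m$ for all large $n$, and the claim follows by induction.

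\textit{Step 5. Conclusion.}

Now take $m(j)=\lfloor j/Q\rfloor$ in Step 3. By Step 4 the series $\sum_j\beta_{m(j)}$ converges, and so does $\sum_j\theta^{m(j)}$. In view of (\ref{up}), there is $n_1$ such that (\ref{hyp}) holds for all $n\ge n_1$, all $x$ and \textit{all} $t$. So for $n\ge n_1$,
$$P^t1_{X\setminus G}\ge\kappa/2\quad\text{on }X_0\setminus O_n,\text{ for all }t\ge3n .$$
But $P$ is a contraction of $L^1(\mu)$ and Lipschitz functions are dense there. By (E), the functions $P^t1_{X\setminus G}$ thus converge in $L^1(\mu)$ to the constant $\mu(X\setminus G)\le\eta<\kappa/2$. Hence $\mu(O_n)=1$ for all $n\ge n_1$.

By Step 1, $H$ is H\"older continuous on the set $\bigcap_{n\ge n_1}O_n$ of full measure, with exponent $\alpha/(3\log L)$. It extends from there to the support of $\mu$.
\end{proof}

We can now prove the main result. An \textit{isomorphism} is a measure-preserving bijection between sets of full measure which intertwines the two maps. No regularity is required of it.

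\begin{thm}\label{main}
Let $\Lambda_f$ be a typical repellor of $f$, and let $\Lambda_g$ be any totally non-special repellor of a map $g$, possibly on a manifold of another dimension. Then every isomorphism from $(\Lambda_f,f,\mu_f^-)$ to $(\Lambda_g,g,\mu_g^-)$ agrees almost everywhere with a H\"older continuous homeomorphism $H:\Lambda_f\to\Lambda_g$ satisfying $H\circ f=g\circ H$.
\end{thm}

\begin{proof}
Let $H$ be an isomorphism. Since $P^*\mu_f^-=\mu_f^-$, for almost every $x$ all points of $f^{-1}x$ lie in the set where $H$ is injective and equivariant. So $H$ maps $f^{-1}x$ injectively into $g^{-1}(Hx)$. The same holds for $H^{-1}$. Hence the degrees are equal and these injections are bijections.

Both repellors have (R) by Proposition \ref{repel}. By Theorem \ref{auto} we may assume that $H$ is H\"older continuous on $\Lambda_f$. The relation $H(f^{-1}x)=g^{-1}(Hx)$ then holds for all $x$, by continuity; in particular $H\circ f=g\circ H$. The map $H$ is onto because $\mu_g^-$ has full support.

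It remains to prove injectivity. Suppose that $Hx=Hx'$ with $x\ne x'$. Given a random prehistory $(x_j)$ of $x$, let $(x'_j)$ be the unique prehistory of $x'$ with $Hx'_j=Hx_j$ for all $j$. It is also a random prehistory. By Lemma \ref{drift} applied to $f$, there is $\delta>0$ such that $\PP(|x_t-x'_t|\le\delta)\le1/2$ for all large $t$. Let $\nu$ be a weak limit point of the laws of $(x_t,x'_t)$. It is carried by $\{(z,z'):Hz=Hz'\}$ and gives mass at least $1/2$ to $\{|z-z'|\ge\delta\}$. By (E) both marginals of $\nu$ equal $\mu_f^-$. Since $H$ is injective on a set of full measure, $\nu$ must be carried by the diagonal. This is a contradiction.
\end{proof}

\section{Applications. Examples.}\label{sec3}

We first record the resulting solution of the isomorphism problem for typical repellors. A \textit{Borel conjugacy} is a Borel bijection which intertwines the maps at every point; no measure is involved.

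\begin{thm}\label{class}
For two typical repellors $\Lambda_f$ and $\Lambda_g$ the following are equivalent:

\ \ a) their inverse SRB measures are isomorphic;

\ \ b) $f|_{\Lambda_f}$ and $g|_{\Lambda_g}$ are topologically conjugate;

\ \ c) $f|_{\Lambda_f}$ and $g|_{\Lambda_g}$ are Borel conjugate.

\noindent Moreover, if $H$ is a topological conjugacy and $f^np=p\in\Lambda_f$, then
$$|\det Df^n|_{E^s_p}|=|\det Dg^n|_{E^s_{Hp}}|.$$
\end{thm}

\begin{proof}
Theorem \ref{main} shows that a) implies b), and b) trivially implies c). A Borel conjugacy maps preimage sets onto preimage sets, so it sends $\mu_f^-$ to a measure fixed by the operator $P^*$ of $g$. By (E) this measure is $\mu_g^-$. Thus c) implies a), and every topological conjugacy sends $\mu_f^-$ to $\mu_g^-$.

The $\mu_f^-$-measure of a Bowen ball of length $k$ and fixed radius about $p$ is comparable to $d^{-k}|\det Df^k|_{E^s_p}|$, uniformly in $k$ (\cite{Mi1}). The same is true for $g$. The image under $H$ of such a ball lies between two Bowen balls of length $k$ about $Hp$, with radii independent of $k$. Letting $k\to\infty$ along multiples of $n$ gives the last statement.
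\end{proof}

So the isomorphism class of $\mu^-$ determines the homeomorphism type of $\Lambda$, the number of periodic orbits of each period, and their stable Jacobians, although the periodic points form a null set. It also has few symmetries, while its Bernoulli natural extension has uncountably many.

\begin{cor}\label{centralizer}
For a typical repellor, the group of measure-theoretic automorphisms of $(\Lambda,f,\mu^-)$ is the group of homeomorphisms of $\Lambda$ commuting with $f$. It is at most countable.
\end{cor}

\begin{proof}
The two groups coincide by Theorem \ref{main} and the proof of Theorem \ref{class}. Since $\hat f$ is expansive, two such homeomorphisms which are uniformly close are equal. The group is thus a discrete subset of a separable metric space.
\end{proof}

\textbf{Examples:}

\textbf{1. Systems which are not rigid.} The maps $x\mapsto4x$ of the circle and $x\mapsto2x$ of $\mathbb T^2$ have property (E), and both are isomorphic to the one-sided Bernoulli shift on four equally likely symbols. So (R) cannot be dropped from Theorem \ref{auto}. Stable directions alone do not suffice either. The product of $x\mapsto2x$ on the circle with a hyperbolic toral automorphism is a repellor in the sense of Definition \ref{repellor}, and it inherits uncountably many measure-theoretic automorphisms from its second factor.

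\textbf{2. Anosov endomorphisms.} Let $A$ be a hyperbolic integer matrix of any size, with $|\det A|\ge2$ and with an eigenvalue inside the unit circle. The whole torus is a repellor for $A$ and for all nearby maps. For $f$ in an open and dense subset of a neighbourhood of $A$, almost every small random perturbation $f_u$ satisfies Theorems \ref{main} and \ref{class}. We need no irreducibility of $A$ and no condition on its stable spectrum. In particular the products from Example 1 are $\mathcal C^r$-approximated by rigid maps.

\textbf{3. Equal degree and equal entropy.} Consider the matrices
$$A=\begin{pmatrix}1&2\\2&7\end{pmatrix},\qquad A'=\begin{pmatrix}1&1\\4&7\end{pmatrix},$$
with determinant 3 and eigenvalues $4\pm\sqrt{13}$. Let $f$ be a typical map close to $A$. Let $g$ be its lift, close to $A'$, under the double covering $q(x,y)=(2x,y)$ of $\mathbb T^2$. The map $g$ commutes with the deck translation by $(1/2,0)$, so $q$ sends preimage sets bijectively to preimage sets. Hence $g$ is totally non-special, and $q_*\mu_g^-=\mu_f^-$ by (E). The two measures therefore have the same Jacobian and the same entropy, and by Ornstein's theorem their natural extensions are isomorphic.

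However $A$ is the identity modulo 2 and $A'$ is not. So they are not conjugate in $GL(2,\mathbb Z)$, and $f$, $g$ are not topologically conjugate. By Theorem \ref{main} the two inverse SRB measures are not isomorphic.

\textbf{4. Non-Anosov repellors.} Let $F$ be the product of $z\mapsto z^2$ on the Riemann sphere with a toral endomorphism as in Example 2. Its repellor is the product of the unit circle with the torus. The perturbations of this repellor, considered in \cite{Mi1}, need not be submanifolds. Propositions \ref{dense} and \ref{random} apply to them, so a dense set of these perturbations is typical. Within this set, the isomorphism class of the inverse SRB measure determines the repellor and the map on it up to topological conjugacy.

\end{document}
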